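\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\hv}{\widehat{\nu_1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Radial averaging operator via monotone functions]
{Radial averaging operator on Bergman spaces via monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Korhonen, Pel\'aez and R\"atty\"a
that describes when the radial averaging operator $T_\om$ and its maximal
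version map the Bergman space $A^p_\nu$ boundedly into $L^p_\nu$. Here
$0<p<\infty$, $\om$ is any radial weight and $\nu$ is a doubling radial
weight. The proof rests on one identity for nondecreasing functions on
$(0,1)$. It needs no kernel estimates, no Carleson embedding theorem and no
self-improvement of the characterizing condition, and it makes explicit how
the norms depend on $\om$. The weak type theorem of the same authors is also
given a short proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a radial weight we mean a nonnegative integrable function $\om$ on the unit
disc $\D$ such that $\om(z)=\om(|z|)$, and whose tail
$\hw(r)=\int_r^1\om(s)\,ds$ is positive for every $r<1$. For $0<p<\infty$,
write $L^p_\om=L^p(\D,\om\,dA)$, where $dA=dx\,dy/\pi$. Its analytic members
form the Bergman space $A^p_\om$. The class $\DD$ consists of the radial
weights $\nu$ for which
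\[
\widehat\nu(r)\le C_\nu\,\widehat\nu\Big(\frac{1+r}2\Big),\quad 0\le r<1,
\]
with some constant $C_\nu\ge1$.

We study the radial averaging operator and its maximal version,
\[
T_\om(f)(re^{i\theta})=\frac1{\hw(r)}\int_r^1f(se^{i\theta})\om(s)\,ds,
\qquad T^N_\om(f)=T_\om(N(f)),
\]
where $0<r<1$, $N(f)(z)=\sup_{\Gamma(z)}|f|$ and
\[
\Gamma(re^{i\theta})=\Big\{\xi\in\D:|\theta-\arg\xi|<
\frac12\Big(1-\frac{|\xi|}r\Big)\Big\},\quad 0<r\le1.
\]

On each radius $T_\om$ is a Hardy operator. Its action on Lebesgue spaces
therefore belongs to the theory developed by Muckenhoupt \cite{M} and by
Andersen and Muckenhoupt \cite{AnM}. For its relation to the Bergman
projection, see \cite{KPR,MOPR}. Its action on Bergman spaces was determined
by Korhonen, Pel\'aez and R\"atty\"a \cite[Theorem~1]{KPR}, and our purpose is
to give a simpler proof of their theorem.

Two classical facts about an analytic function $f$ are used in that proof. One
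is that the integral means
$M_q(r,f)=\big(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^q\,d\theta\big)^{1/q}$,
$0<q<\infty$, are nondecreasing in $r$ \cite[Theorem~1.5]{D}. The other is the
Hardy--Littlewood maximal theorem for $H^p$ \cite[Theorem~3.1, p.~57]{Gar}.
Applied to the dilation $z\mapsto f(rz)$, it reads as follows.

\begin{lettertheorem}\label{HL}
For each $0<p<\infty$ there is a constant $C(p)$ such that
$M_p(r,N(f))\le C(p)M_p(r,f)$ for all $f$ analytic in $\D$ and all $0<r<1$.
\end{lettertheorem}

A measure $\mu$ is called a $q$-Carleson measure for $A^q_\nu$ when the
inclusion $Id:A^q_\nu\to L^q_\mu$ is bounded. As in \cite{KPR}, set
\begin{align*}
d\mu_{p,\om,\nu}(z)&=\hw(|z|)^{p-1}\om(z)
\bigg(\int_0^{|z|}\frac{t\nu(t)}{\hw(t)^p}\,dt\bigg)dA(z),\\
\DD_p(\om,\nu)&=\sup_{0<r<1}\frac{\hw(r)^p}{\int_r^1t\nu(t)\,dt}
\int_0^r\frac{t\nu(t)}{\hw(t)^p}\,dt.
\end{align*}

\begin{theorem}\label{main}
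For $0<p<\infty$, $\nu\in\DD$ and any radial weight $\om$, these conditions
are equivalent:
\begin{itemize}
\item[\rm(i)] $T^N_\om$ is bounded from $A^p_\nu$ to $L^p_\nu$;
\item[\rm(ii)] $T_\om$ is bounded from $A^p_\nu$ to $L^p_\nu$;
\item[\rm(iii)] $\DD_p(\om,\nu)<\infty$;
\item[\rm(iv)] for some, or equivalently for all, $0<q<\infty$, the measure
$\mu=\mu_{p,\om,\nu}$ is a $q$-Carleson measure for $A^q_\nu$.
\end{itemize}
More precisely, if $B=1+\DD_p(\om,\nu)$, then
\begin{equation}\label{norms}
B\lesssim\|T_\om\|^p_{A^p_\nu\to L^p_\nu}
\le\|T^N_\om\|^p_{A^p_\nu\to L^p_\nu}\lesssim B^{\max\{1,p\}},
\qquad\|Id\|^q_{A^q_\nu\to L^q_\mu}\asymp B,
\end{equation}
with constants depending only on $p$, $q$ and $C_\nu$.
\end{theorem}

Since $\DD_p(\om,\nu)>0$, the estimates \eqref{norms} contain the comparison
\begin{equation}\label{old}
\|T^N_\om\|^p_{A^p_\nu\to L^p_\nu}\asymp\|T_\om\|^p_{A^p_\nu\to L^p_\nu}
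\asymp\|Id\|^p_{A^p_\nu\to L^p_\mu}\asymp\DD_p(\om,\nu)
\end{equation}
of \cite{KPR} in the sense in which it is proved there, namely with constants
that may depend on the weights. In \cite{KPR} the dependence on $\om$ enters
through Lemma~8 and, for $p>1$, through a factor $\e^{1-p}$ with $\e<p/B$. It
cannot be removed. Example~\ref{example} shows that \eqref{old} is not uniform
in $\om$ for any $p$, and that the exponent $\max\{1,p\}$ in \eqref{norms} is
the best possible.

The proof in \cite{KPR} obtains (iii) by testing on derivatives of Bergman
kernels, with the help of the estimates in \cite{PRker}. It treats (iv) by the
embedding theorem of \cite{PRemb}. It then reaches (i) by a discretization if
$p\le1$, and by first improving (iii) to a smaller exponent if $p>1$. We know
of no other proof in the literature.

Our starting point is that (iii) is exactly the $L^p_\nu$ inequality for
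$T_\om$ on the indicators of the annuli $r\le|z|<1$. For $r\ge\frac12$, such an
indicator lies below the modulus of a monomial of comparable norm, and this
gives the necessity. Conversely, the inequality passes from indicators to all
nondecreasing functions of the radius. Since $N(f)$ is nondecreasing on each
radius, this gives the sufficiency. The identity that makes this passage also
produces the measure $\mu_{p,\om,\nu}$, so (iv) is obtained along the way.

The ingredients are not new. That monomials suffice for
(ii)$\Rightarrow$(iii) is remarked in \cite{KPR} after Proposition~6, and
Lemma~\ref{monomial} is a standard property of $\DD$, see
\cite[Lemma~2.1]{P}. In the variable $x=\hw(r)$, condition (iii) becomes the
$B_p$ condition of Ari\~no and Muckenhoupt \cite{ArM}, and
Lemma~\ref{monotone} is a form of their Hardy inequality for monotone
functions (see \cite{S} for the full range of $p$). We prove it by a technique
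of Carro and Soria \cite{CS}, as used in \cite[Theorem~2.2]{ABGS} and, with the
same constant as ours for $p\ge1$, by Bennett and Grosse-Erdmann \cite{BGE};
see also \cite{Gao}. Our contribution is the observation that the whole of
Theorem~\ref{main} reduces to this elementary argument.

For completeness we also treat the second main result of \cite{KPR}, which is
Theorem~3 there. Let $1<p<\infty$ and $p'=p/(p-1)$. With $1/0=\infty$ and
$0\cdot\infty=0$, put
\[
h(r)=\bigg(\int_r^1\om(s)^{p'}(s\nu(s))^{1-p'}\,ds\bigg)^{1/p'}.
\]
The quasinorm of $f$ in $L^{p,\infty}_\eta$ is
$\sup_{\lambda>0}\lambda\big(\int_{\{|f|>\lambda\}}\eta\,dA\big)^{1/p}$.

\begin{theorem}\label{weak}
For $1<p<\infty$, $\e>0$ and any radial weights $\om,\nu,\eta$, these
conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $T_\om$ is bounded from $L^p_\nu$ to $L^{p,\infty}_\eta$;
\item[\rm(ii)] $\displaystyle N_p=\sup_{0<t<r<1}\frac{h(r)}{\hw(t)}
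\bigg(\int_t^rs\eta(s)\,ds\bigg)^{1/p}<\infty$;
\item[\rm(iii)] $\displaystyle M_{p,\e}=\sup_{0<r<1}h(r)
\bigg(\hw(r)^\e\int_0^r\frac{s\eta(s)}{\hw(s)^{p+\e}}\,ds\bigg)^{1/p}<\infty$.
\end{itemize}
More precisely,
\[
N_p\le\|T_\om\|_{L^p_\nu\to L^{p,\infty}_\eta}\le4N_p,\qquad
\frac p{p+\e}N_p^p\le M_{p,\e}^p\le\frac{p+\e}\e N_p^p.
\]
\end{theorem}

Section~\ref{analytic} contains the proof of Theorem~\ref{main}, followed by
the example. Section~\ref{secweak}, which is independent of it, contains the
proof of Theorem~\ref{weak}.

We write $\nu_1(t)=t\nu(t)$ and $\eta_1(t)=t\eta(t)$, and identify radial
functions with functions on $(0,1)$. Except in \eqref{old}, the constants
implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on $p$, $q$ and
$C_\nu$.

\section{Analytic case}\label{analytic}

Let $\mu(s)$ denote the density of $\mu_{p,\om,\nu}$ at $|z|=s$. Suppose that
$g\ge0$ is bounded, nondecreasing and not identically zero on $(0,1)$, and let
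$G=T_\om(g)$. The function $G\hw$ is positive and locally absolutely
continuous, has derivative $-g\om$, and tends to $0$ at $1$. Hence
\[
G(t)^p\hw(t)^p=p\int_t^1g\,G^{p-1}\hw^{p-1}\om\,ds,\quad 0<t<1.
\]
Multiply by $\nu_1(t)/\hw(t)^p$, integrate, and change the order of
integration. The result is the identity
\begin{equation}\label{identity}
\int_0^1G^p\nu_1\,dt=p\int_0^1g\,G^{p-1}\mu\,ds.
\end{equation}
If $g=\chi_r$ is the indicator of $[r,1)$, then
$G(t)=\min\{1,\hw(r)/\hw(t)\}$, and \eqref{identity} becomes
\begin{equation}\label{tail}
p\,\widehat\mu(r)=\int_0^1T_\om(\chi_r)^p\nu_1\,dt
=\hv(r)+\hw(r)^p\int_0^r\frac{\nu_1}{\hw^p}\,dt.
\end{equation}
In particular,
\begin{equation}\label{B}
B=\sup_{0<r<1}\frac{p\,\widehat\mu(r)}{\hv(r)}.
\end{equation}

\subsection{Test functions}

For $\frac12\le r<1$, let $f_r(z)=(z/r)^n$, where $n=\lceil1/(1-r)\rceil$.

\begin{lemma}\label{monomial}
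If $\nu\in\DD$ and $0<q<\infty$, then $\|f_r\|^q_{A^q_\nu}\lesssim\hv(r)$ for
$\frac12\le r<1$.
\end{lemma}

\begin{proof}
Split $(0,r)$ into the sets on which $2^k<\frac{1-t}{1-r}\le2^{k+1}$,
$k=0,1,\dots$. On the $k$th set $t^n\le e^{-n(1-t)}\le e^{-2^k}$. The integral
of $\nu$ over this set is at most $C_\nu^{k+1}\widehat\nu(r)$, by $k+1$
applications of the doubling condition. Since $r^{-n}\le8$ and
$\widehat\nu(r)\le2\hv(r)$,
\[
\|f_r\|^q_{A^q_\nu}\le2\cdot8^q
\bigg(1+\sum_{k=0}^\infty C_\nu^{k+1}e^{-q2^k}\bigg)\widehat\nu(r)
\lesssim\hv(r).\qedhere
\]
\end{proof}

\begin{proposition}\label{necessity}
If $\nu\in\DD$ and $0<p,q<\infty$, then
$B\lesssim\|T_\om\|^p_{A^p_\nu\to L^p_\nu}$ and
$B\lesssim\|Id\|^q_{A^q_\nu\to L^q_\mu}$.
\end{proposition}

\begin{proof}
By \eqref{tail}, the quotient in \eqref{B} is always at least $1$, and for
$r<\frac12$ it is at most $\hv(0)/\hv(\frac12)\le2C_\nu$. It therefore suffices
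to estimate it for $r\ge\frac12$. On each radius $f_r$ has constant argument
and $|f_r|\ge\chi_r$, so $|T_\om(f_r)|\ge T_\om(\chi_r)$. Thus, by
\eqref{tail},
\[
2p\,\widehat\mu(r)\le\|T_\om(f_r)\|^p_{L^p_\nu},
\quad\text{and also}\quad
\widehat\mu(r)\le2\int_r^1s\mu(s)\,ds\le\|f_r\|^q_{L^q_\mu}.
\]
Both assertions now follow from Lemma~\ref{monomial}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The upper bounds come from the next lemma, in which $\nu$ need not be
doubling.

\begin{lemma}\label{monotone}
If $B<\infty$ and $g:(0,1)\to[0,\infty)$ is nondecreasing, then
\begin{align}
p\int_0^1g\mu\,ds&\le B\int_0^1g\nu_1\,ds,\label{linear}\\
\int_0^1T_\om(g)^p\nu_1\,ds&\le B^{\max\{1,p\}}\int_0^1g^p\nu_1\,ds.
\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
Every nonempty set $\{g>\lambda\}$ is an interval with right endpoint $1$. So
\eqref{B} gives $p\int_{\{g>\lambda\}}\mu\,ds\le B\int_{\{g>\lambda\}}\nu_1\,ds$,
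and integration over $\lambda>0$ yields \eqref{linear}.

In \eqref{hardy} we may assume that $g\not\equiv0$ and, by monotone
convergence, that $g$ is bounded. The average $G=T_\om(g)$ is then bounded and
satisfies $G\ge g$. It is nondecreasing, because $G'=(G-g)\om/\hw\ge0$ almost
everywhere.

If $p\le1$, then $gG^{p-1}\le g^p$, and \eqref{hardy} follows from
\eqref{identity} and from \eqref{linear} applied to $g^p$. If $p>1$, then
$gG^{p-1}$ is itself nondecreasing. By \eqref{identity}, \eqref{linear} and
H\"older's inequality,
\[
\int_0^1G^p\nu_1\,ds\le B\int_0^1gG^{p-1}\nu_1\,ds
\le B\bigg(\int_0^1g^p\nu_1\,ds\bigg)^{1/p}
\bigg(\int_0^1G^p\nu_1\,ds\bigg)^{1/p'}.
\]
The last factor is positive and finite, and dividing by it gives
\eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to prove \eqref{norms}, with infinite values allowed. The lower
bounds are Proposition~\ref{necessity}, and $|T_\om(f)|\le T^N_\om(f)$ because
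$|f|\le N(f)$.

Let $B<\infty$ and $f\in A^p_\nu$. The regions $\Gamma(se^{i\theta})$ grow with
$s$, so \eqref{hardy} applies to $g(s)=N(f)(se^{i\theta})$. Integrating in
$\theta$ and using Theorem~\ref{HL}, we obtain
\[
\|T^N_\om(f)\|^p_{L^p_\nu}\le B^{\max\{1,p\}}\|N(f)\|^p_{L^p_\nu}
\le C(p)^pB^{\max\{1,p\}}\|f\|^p_{A^p_\nu}.
\]
In particular, the integrals defining $T_\om(f)$ converge absolutely on almost
every radius. Finally, \eqref{linear} with $g(s)=M_q(s,f)^q$ gives
\[
\|f\|^q_{L^q_\mu}\le2\int_0^1M_q(s,f)^q\mu(s)\,ds
\le\frac Bp\|f\|^q_{A^q_\nu},\quad f\in A^q_\nu.\qedhere
\]
\end{proof}

We add two comments, neither of which is needed for the theorem. First, the
self-improvement of (iii) found in \cite[Lemma~9]{KPR} is a special case of
\eqref{linear}. Let $u=T_\om(\chi_r)$ and $0<\e<p/B$. A change in the order of
integration gives
\[
p\int_0^1u^{p-\e}\mu\,ds
=\int_0^1\Big(u^p+\frac p\e(u^{p-\e}-u^p)\Big)\nu_1\,dt.
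\]
So \eqref{linear} says that
$(p-\e B)\int_0^1u^{p-\e}\nu_1\,dt\le(p-\e)\int_0^1u^p\nu_1\,dt$. By
\eqref{tail}, it follows that $1+\DD_{p-\e}(\om,\nu)\le(p-\e)B/(p-\e B)$.

Second, both the summand $1$ in $B$ and the exponent in \eqref{norms} are
needed for estimates that are uniform in $\om$.

\begin{example}\label{example}
Take $\nu\equiv1$ and $\hw(r)=(1-r)^a$, where $a>1/p$. Then
\[
(1-r)^{ap}\int_0^r\frac{t\,dt}{(1-t)^{ap}}\le\frac{r(1-r)}{ap-1}
\le\frac{\hv(r)}{ap-1},
\]
so $\DD_p(\om,\nu)\le1/(ap-1)$. This tends to $0$ as $a\to\infty$, whereas
$T_\om(1)=1$. Hence \eqref{old} is not uniform in $\om$.

Now let $p>1$, $\frac1{2p}\le b<\frac1p$ and
$f(z)=\sum_{k\ge0}2^{kb}z^{2^k-1}$. If $2^m\le(1-s)^{-1}<2^{m+1}$, then
\begin{align*}
M_1(s,f)&\ge2^{mb}s^{2^m-1}\gtrsim(1-s)^{-b},\\
M_p(s,f)&\le e\sum_{k\ge0}2^{kb}e^{-2^{k-m-1}}\lesssim(1-s)^{-b},
\end{align*}
with constants depending only on $p$. Thus $f\in A^p_\nu$, and
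\begin{align*}
M_p(r,T^N_\om(f))&\ge M_1(r,T^N_\om(f))
\ge\frac1{\hw(r)}\int_r^1M_1(s,f)\om(s)\,ds\\
&\gtrsim\frac a{a-b}(1-r)^{-b}\gtrsim\frac a{a-b}M_p(r,f).
\end{align*}
Integrating in $r$ and letting $b\to1/p$, we get
$\|T^N_\om\|_{A^p_\nu\to L^p_\nu}\gtrsim ap/(ap-1)\ge B$. In view of
\eqref{norms}, this means that $\|T^N_\om\|^p_{A^p_\nu\to L^p_\nu}\asymp B^p$,
and that $B\to\infty$ as $a\to1/p$.
\end{example}

\section{Weak type inequalities}\label{secweak}

Weak type inequalities for modified Hardy operators are treated in
\cite{AnM,F,MO}. We use a standard device of that theory: the radius is cut at
the points where the primitive of the function halves. It takes the place of
the integrations by parts and the approximation by step functions in
\cite{KPR}.

\begin{proof}[Proof of Theorem~\ref{weak}]
Assume (i). By H\"older's inequality and its converse, $h(r)$ is the supremum,
finite or not, of $\int_r^1g\om\,ds$ over all bounded $g\ge0$ with
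$\int_0^1g^p\nu_1\,ds\le1$. Viewed as a radial function, such a $g$ satisfies
$T_\om(g)\ge\hw(t)^{-1}\int_r^1g\om\,ds$ on the annulus $t<|z|<r$. The weak type
inequality therefore gives $N_p\le\|T_\om\|_{L^p_\nu\to L^{p,\infty}_\eta}$.

Assume (ii). Since $|T_\om(f)|\le T_\om(|f|)$, monotone convergence reduces (i)
to the case of bounded $f\ge0$. Fix $\theta$ and $\lambda>0$, and put
\[
g(s)=f(se^{i\theta}),\quad F(r)=\int_r^1g\om\,ds,\quad
E=\{r\in(0,1):F(r)>\lambda\hw(r)\}.
\]
The function $F$ is continuous, nonincreasing and tends to $0$ at $1$. Hence
the sets $I_k=\{2^k<F\le2^{k+1}\}$, $k\in\mathbb Z$, are disjoint intervals that
cover $E$. Let $t\in E\cap I_k$, and let $r_k$ be the right endpoint of $I_k$.
Then $I_{k-1}$ starts at $r_k$, and $\int_{I_{k-1}}g\om\,ds=2^{k-1}$. If
$h(r_k)<\infty$, H\"older's inequality gives
\[
\lambda\hw(t)<2^{k+1}=4\int_{I_{k-1}}g\om\,ds
\le4h(r_k)\bigg(\int_{I_{k-1}}g^p\nu_1\,ds\bigg)^{1/p},
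\]
and so
\[
\lambda^p\int_t^{r_k}\eta_1\,ds\le(4N_p)^p\int_{I_{k-1}}g^p\nu_1\,ds.
\]
If $h(r_k)=\infty$, this still holds, because (ii) forces the left side to
vanish. Take the supremum over $t\in E\cap I_k$ and sum over $k$ to obtain
$\lambda^p\int_E\eta_1\,ds\le(4N_p)^p\int_0^1g^p\nu_1\,ds$. Integration in
$\theta$ now shows that $\|T_\om\|_{L^p_\nu\to L^{p,\infty}_\eta}\le4N_p$.

It remains to compare $N_p$ and $M_{p,\e}$. Fix $r$. The set
$J_y=\{s\in(0,r):\hw(s)\le y\}$ is empty for $y<\hw(r)$. When nonempty, it is an
interval ending at $r$, so $h(r)^p\int_{J_y}\eta_1\,ds\le N_p^py^p$. Therefore
\[
h(r)^p\int_0^r\frac{\eta_1}{\hw^{p+\e}}\,ds
=(p+\e)\int_{\hw(r)}^\infty\bigg(h(r)^p\int_{J_y}\eta_1\,ds\bigg)
\frac{dy}{y^{p+\e+1}}\le\frac{p+\e}\e\,\frac{N_p^p}{\hw(r)^\e},
\]
which is the upper bound for $M_{p,\e}$. For the lower bound, write
$\hw(s)^{p+\e}=(p+\e)\int_s^1\hw^{p+\e-1}\om\,dx$. Since $h$ and $\hw$ are
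nonincreasing, Fubini's theorem gives, for $0<t<r$,
\begin{align*}
h(r)^p\int_t^r\eta_1\,ds
&=(p+\e)\int_t^1\bigg(h(r)^p\hw(x)^\e
\int_t^{\min\{x,r\}}\frac{\eta_1}{\hw^{p+\e}}\,ds\bigg)
\hw(x)^{p-1}\om(x)\,dx\\
&\le(p+\e)M_{p,\e}^p\int_t^1\hw^{p-1}\om\,dx
=\frac{p+\e}pM_{p,\e}^p\,\hw(t)^p.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnM} K.~F. Andersen and B. Muckenhoupt, Weighted weak type Hardy
inequalities with applications to Hilbert transforms and maximal functions,
Studia Math. 72 (1982), 9--26.

\bibitem{ABGS} N. Arcozzi, S. Barza, J.~L. Garcia-Domingo and J. Soria,
Hardy's inequalities for monotone functions on partially ordered measure
spaces, arXiv:math/0505105.

\bibitem{ArM} M.~A. Ari\~no and B. Muckenhoupt, Maximal functions on classical
Lorentz spaces and Hardy's inequality with weights for nonincreasing
functions, Trans. Amer. Math. Soc. 320 (1990), 727--735.

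\bibitem{BGE} G. Bennett and K.-G. Grosse-Erdmann, Weighted Hardy inequalities
for decreasing sequences and functions, Math. Ann. 334 (2006), 489--531.

\bibitem{CS} M.~J. Carro and J. Soria, Boundedness of some integral operators,
Canad. J. Math. 45 (1993), 1155--1166.

\bibitem{D} P. Duren, Theory of $H^p$ Spaces, Academic Press, New York, 1970.

\bibitem{F} E.~V. Ferreyra, Weighted Lorentz norm inequalities for integral
operators, Studia Math. 96 (1990), 125--134.

\bibitem{Gao} P. Gao, On weighted Hardy inequalities for non-increasing
sequences, arXiv:1401.7156.

\bibitem{Gar} J. Garnett, Bounded Analytic Functions, Academic Press, New
York, 1981.

\bibitem{KPR} T. Korhonen, J.~\'A. Pel\'aez and J. R\"atty\"a, Radial averaging
operator acting on Bergman and Lebesgue spaces, arXiv:1811.12745.

\bibitem{MO} F.~J. Mart\'in-Reyes and P. Ortega, On weighted weak type
inequalities for modified Hardy operators, Proc. Amer. Math. Soc. 126 (1998),
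1739--1746.

\bibitem{MOPR} F.~J. Mart\'in-Reyes, P. Ortega, J.~\'A. Pel\'aez and
J. R\"atty\"a, One weight inequality for Bergman projection and Calder\'on
operator induced by radial weight, arXiv:2105.08029.

\bibitem{M} B. Muckenhoupt, Hardy's inequality with weights, Studia Math. 44
(1972), 31--38.

\bibitem{P} J.~\'A. Pel\'aez, Small weighted Bergman spaces, Proceedings of the
Summer School in Complex and Harmonic Analysis, and Related Topics, 2016.

\bibitem{PRemb} J.~\'A. Pel\'aez and J. R\"atty\"a, Embedding theorems for
Bergman spaces via harmonic analysis, Math. Ann. 362 (2015), 205--239.

\bibitem{PRker} J.~\'A. Pel\'aez and J. R\"atty\"a, Two weight inequality for
Bergman projection, J. Math. Pures Appl. 105 (2016), 102--130.

\bibitem{S} V.~D. Stepanov, The weighted Hardy's inequality for nonincreasing
functions, Trans. Amer. Math. Soc. 338 (1993), 173--186.

\end{thebibliography}

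\end{document}
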